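\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the exchangeable and\\ uniformly-randomized Markov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramdas and Manole combined their exchangeable and randomized versions of Markov's inequality into one theorem, which they proved by optionally stopping a reverse martingale. We prove it in two displayed lines. After centering, the probability to be bounded is one plus the difference of two expected maxima, and shifting the index by one compares these maxima. The shift comes from Garsia's proof of the maximal ergodic theorem, but the remaining steps of that proof are not needed. Our argument uses no martingales, random times or case distinctions. It also gives a lower crossing boundary than the original theorem, and it needs only stationarity.
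\end{abstract}

\section{Introduction}

For a random variable $X$ and a constant $a>0$, Markov's inequality bounds $P(|X|\geq 1/a)$ by $a\,\EE|X|$. \citet{RM} showed that the same bound holds for several larger events. We begin by recalling their results. Throughout, $U$ is uniform on $(0,1)$ and independent of all other random variables, and $x^+=\max(x,0)$.

\subsection{Three improvements of Markov's inequality}

The \emph{exchangeable Markov inequality} (EMI), which goes back to \citet{MR}, says that an exchangeable sequence $X_1,X_2,\dots$ satisfies
\begin{equation}\label{eq:emi}
P\left(\exists t\geq 1:\ \frac1t\sum_{i=1}^t |X_i|\geq 1/a\right)\leq a\,\EE|X_1|.
\end{equation}
The \emph{uniformly-randomized Markov inequality} (UMI) says that a nonnegative $X$ satisfies
\begin{equation}\label{eq:umi}
P(X\geq U/a)=\EE[\min(aX,1)]\leq a\,\EE X.
\end{equation}
Both bounds are contained in the following theorem, which is the subject of this note.

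\begin{theorem}[EUMI; \citealp{RM}]\label{thm:eumi}
If $X_1,\dots,X_n$ are exchangeable and $a>0$, then
\begin{equation}\label{eq:eumi}
P\left(X_1\geq U/a\ \text{ or }\ \exists t\leq n:\ \left|\frac1t\sum_{i=1}^t X_i\right|\geq 1/a\right)\leq a\,\EE|X_1|.
\end{equation}
For an infinite exchangeable sequence, the restriction $t\leq n$ may be dropped.
\end{theorem}

These inequalities are used to combine dependent e-values and p-values; see \citet{GWR} and \citet{RW}.

\subsection{Earlier proofs}

The UMI is immediate from the distribution function of $U$, so the difficulty in Theorem~\ref{thm:eumi} lies in controlling all $t$ at once. \citet{RM} do this by viewing the running averages as a reverse martingale and stopping it at its last crossing. The monograph of \citet{RW} also derives the EMI from reverse martingales.

Ergodic theory offers a second route. Exchangeable sequences are stationary, so the EMI is a case of the maximal ergodic inequality. Short proofs of the latter were given by \citet{Garsia} and \citet{Petersen}, and one further step leads to the EUMI. Garsia's argument is the shortest of these, and the closest to ours. We borrow its idea of comparing a maximum of partial sums with a shifted copy. The same comparison underlies the queueing recursion of \citet{Lindley} and the formula for mean idle time used by \citet{Kingman}.

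\subsection{Contributions and paper outline}

Our observation is that, for nonnegative summands, this comparison is already the desired bound. Once $U$ is allowed to lower the boundary at \emph{every} time, the crossing probability can be written down exactly in terms of the two maxima, and nothing else remains to be proved.

Section~\ref{sec:proof} contains the complete proof, which relies on no outside result. Section~\ref{sec:exact} shows that the same calculation gives an identity. That identity is a form of the ballot theorem of \citet{Takacs}, so our contribution is the proof rather than the strengthened statement. Section~\ref{sec:discussion} compares the proof with the earlier ones, and Section~\ref{sec:summary} concludes.

\section{Proving the EUMI by a shift}\label{sec:proof}

\subsection{Randomizing the whole boundary}

It is easier to prove the following stronger statement.

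\begin{theorem}[EUMI with a lowered boundary]\label{thm:main}
If $X_1,\dots,X_n$ are exchangeable and $a>0$, then
\begin{equation}\label{eq:main}
P\left(\exists t\leq n:\ \sum_{i=1}^t|X_i|\geq\frac{t-1+U}{a}\right)\leq a\,\EE|X_1|.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\EE|X_1|<\infty$. Put $W_t=a\sum_{i=1}^t|X_i|-t$, with $W_0=0$, and let $M=\max(W_1,\dots,W_n)$. Then $M$ is integrable, $M\geq W_1\geq-1$, and the event in \eqref{eq:main} is $\{U\leq 1+M\}$. The vector $(W_1-W_1,\dots,W_n-W_1)$ has the same law as $(W_0,\dots,W_{n-1})$, so
\begin{equation}\label{eq:shift}
\EE[M-W_1]=\EE[\max(W_0,\dots,W_{n-1})]\leq \EE[M^+].
\end{equation}
Therefore
\begin{equation}\label{eq:line}
P(U\leq 1+M)=\EE[\min(1+M,1)]=1+\EE[M]-\EE[M^+]\leq 1+\EE[W_1]=a\,\EE|X_1|.
\end{equation}
\end{proof}

\subsection{Recovering the original statements}

At $t=1$ the boundary in \eqref{eq:main} equals $U/a$, and at every $t$ it is at most $t/a$. By the triangle inequality, the event in \eqref{eq:main} thus contains the event in \eqref{eq:eumi}. It also contains the event in \eqref{eq:emi} restricted to $t\leq n$. All of these events increase with $n$, so letting $n\to\infty$ covers infinite sequences. This proves Theorem~\ref{thm:eumi} and the EMI.

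When $n=1$ we have $1+M=a|X_1|$. The first equality in \eqref{eq:line}, which does not use integrability, is then the equality in the UMI \eqref{eq:umi}.

\begin{remark}
Exchangeability was used only through the fact that $(X_2,\dots,X_n)$ and $(X_1,\dots,X_{n-1})$ have the same law, so the bounds hold for every stationary sequence. They also hold if $U$ is stochastically larger than uniform. In that case, replace $U$ by $\min(U,1)$, which only enlarges the events, and read the first equality in \eqref{eq:line} as ``$\leq$''.
\end{remark}

\section{An exact version}\label{sec:exact}

This section is not needed for the EUMI. It identifies the slack in the proof above.

\subsection{The crossing probability}

\begin{proposition}[Exact crossing probability]\label{prop:exact}
If $X_1,\dots,X_n$ are exchangeable, integrable or not, and $a>0$, then
\begin{equation}\label{eq:exact}
P\left(\exists t\leq n:\ \sum_{i=1}^t|X_i|\geq\frac{t-1+U}{a}\right)
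=\EE\left[\min\left(\frac an\sum_{i=1}^n|X_i|,\ 1\right)\right].
\end{equation}
\end{proposition}

\begin{proof}
Let $B=\{W_n<0\}$. Outside $B$, the crossing occurs at $t=n$ and the minimum equals one, so $B^c$ contributes equally to both sides.

Now suppose that $P(B)>0$, and condition on $B$. Since $B$ is symmetric in $X_1,\dots,X_n$, these variables remain exchangeable. They are now bounded by $n/a$ in absolute value, and $U$ remains uniform and independent of them. On $B$ we have $W_n<W_0$, and hence $M^+=\max(W_0,\dots,W_{n-1})$. Thus \eqref{eq:shift} and \eqref{eq:line} hold with equality under $P(\cdot\mid B)$, giving
\[
P(U\leq 1+M\mid B)=a\,\EE\big[|X_1|\ \big|\ B\big]=\EE\left[\frac an\sum_{i=1}^n|X_i|\ \Big|\ B\right].
\]
On $B$, the last integrand is the minimum in \eqref{eq:exact}. So $B$ also contributes equally to both sides.
\end{proof}

\begin{remark}
Place a mass $a|X_t|$ at the point $t-1+U$ of a circle of length $n$, for each $t$. The resulting random measure has a rotation-invariant law, and \eqref{eq:exact} is the continuous-time ballot theorem of \citet{Takacs} for this measure. \citet{Kallenberg} extends that theorem to stationary processes on the half-line.
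\end{remark}

\subsection{Implications for testing with e-values}

Suppose that, under a null hypothesis, $X_1,\dots,X_n$ are exchangeable e-values, that is, nonnegative with mean at most one. By Theorem~\ref{thm:main}, a level-$\alpha$ test is to
\begin{equation}\label{eq:test}
\text{reject at the first $t\leq n$ for which }\ X_1+\dots+X_t\geq (t-1+U)/\alpha.
\end{equation}
This test rejects whenever the EUMI test does, and it can reject strictly more often. For example, let $(X_1,X_2)$ be a uniformly random ordering of $0$ and $3/(2\alpha)$. The EUMI test rejects with probability $1/2$, and \eqref{eq:test} rejects with probability $3/4$.

Proposition~\ref{prop:exact} says more. Under any exchangeable distribution, \eqref{eq:test} has exactly the same rejection probability as the UMI applied to the average of all $n$ e-values, even though \eqref{eq:test} may stop early.

\section{Discussion}\label{sec:discussion}

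In this section, we write $Y_i=a|X_i|$ and $\bar Y_t=(Y_1+\dots+Y_t)/t$, and assume that $\EE Y_1<\infty$.

\subsection{Comparison with the earlier proofs}

For a fair comparison, we give both earlier routes in the most economical form we know.

\paragraph{The last crossing.}
The martingale language can be removed from the proof of \citet{RM}. Let $\tau$ be the last $t\leq n$ with $\bar Y_t\geq1$, and set $\tau=1$ if there is none. One checks that each event $\{\tau=t\}$ is invariant under permutations of the first $t$ variables. It follows that $\EE[\bar Y_t;\tau=t]=\EE[Y_1;\tau=t]$, and summing over $t$ gives $\EE[\bar Y_\tau]=\EE[Y_1]$. Finally, one checks that the event in \eqref{eq:eumi} implies $\bar Y_\tau\geq U$, and applies the UMI. This requires a random time, a partition into $n$ events, and a symmetry argument on each of them. Our proof replaces these by one equality in law between two fixed vectors.

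\paragraph{Garsia's lemma.}
Let $A=\{M\geq0\}$. By treating $A$ and $A^c$ separately, one verifies the pointwise inequality
\[
W_1\mathbf 1_A\geq M^+-(M-W_1).
\]
Together with \eqref{eq:shift}, it gives $\EE[W_1;A]\geq0$, that is, $P(A)\leq\EE[Y_1;A]$. A separate estimate gives $P(A^c\cap\{Y_1\geq U\})\leq\EE[Y_1;A^c]$, and the EUMI follows by adding the two bounds. Our proof keeps only \eqref{eq:shift}. The event $A$, the pointwise inequality and the two restricted estimates all disappear, because $1+M-M^+$ is itself the conditional probability of crossing. This is where nonnegativity helps: it guarantees $M\geq-1$, which Garsia, working with signed summands, could not use.

Both arguments are already short, so the saving is a matter of a few steps. As written, however, they prove only \eqref{eq:eumi}, while the shorter argument proves \eqref{eq:main}.

\subsection{The inequality as conservation of mass}

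Theorem~\ref{thm:main} can also be seen with almost no calculation. Arrange $n$ cups of capacity one in a circle. Taking the indices in an independent, uniformly random order, pour an amount $Y_i$ of water into cup $i$. A full cup $j$ passes any further water to cup $j-1$ (modulo $n$), and water is discarded once all cups are full. Let $C_i$ be the final content of cup $i$.

By rotational symmetry the $C_i$ have the same law. Their sum is at most $Y_1+\dots+Y_n$, so $\EE C_1\leq\EE Y_1$. If $C_1<1$, then for each $t$ no water has left the cups $1,\dots,t$, since the only exit is through cup~$1$. In that case $Y_1+\dots+Y_t\leq t-1+C_1$ for every $t$. The event in \eqref{eq:main} therefore forces $U\leq C_1$, which has probability $\EE C_1\leq a\,\EE|X_1|$.

The circle is borrowed from Pollak's count of parking functions \citep[see][]{FR}. Passing on the overflow is the idea behind the filling scheme of \citet{CO}.

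\section{Summary}\label{sec:summary}

The EUMI follows from two facts about the maximum $M$ of the centered partial sums. The crossing probability for the lowered boundary equals $1+\EE[M]-\EE[M^+]$, and a shift of the index bounds $\EE[M]-\EE[M^+]$ by the mean of a single increment. The EMI and the UMI come out of the same two lines.

\end{document}
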